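\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf 1}
\newcommand{\kb}{\bar\kappa}
\newcommand{\ph}{\varphi}
\newcommand{\cE}{\mathcal E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\td}{\tilde}
\newcommand{\bv}{\mathbf}

\title{A short construction of the exotic subfactors with Jones indices $(5+\sqrt{13})/2$ and $(5+\sqrt{17})/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a new proof of the theorem of Asaeda and Haagerup that the hyperfinite II$_1$ factor has finite depth subfactors of indices $(5+\sqrt{13})/2$ and $(5+\sqrt{17})/2$ with the principal graphs predicted by Haagerup. In each case the theorem reduces to a symmetry of one biunitary connection. We deduce this symmetry from unitarity, by Euclidean geometry in dimension at most four. The proof uses no computer and no table of connection values.
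\end{abstract}

\section{Introduction}

The index and the two principal graphs are the basic invariants of a subfactor \cite{J,EK}. Haagerup \cite{H} listed the pairs of graphs that could occur at index slightly above $4$. Asaeda and Haagerup \cite{AH} realized two of these pairs. The resulting subfactors are the standard examples of finite depth subfactors that were not obtained from groups or quantum groups.

Every known proof rests on a substantial calculation. In \cite{AH}, products of biunitary connections are computed entry by entry and compared by an explicit gauge transformation. At index $(5+\sqrt{17})/2$ this requires $280$ identities, which were checked with Mathematica. The subfactor of index $(5+\sqrt{13})/2$ was constructed again by Izumi \cite{I1} from a solution of polynomial equations in a Cuntz algebra, and by Peters \cite{Pe} inside a graph planar algebra (see also \cite{BMPS}). Izumi's equations were recently solved for all odd cyclic groups with the double sine function, although unitarity is not known in general \cite{Hu,GSY}. The other subfactor was constructed again by Grossman, Izumi and Snyder \cite{GIS}. They solve the equations of \cite{I2} for $\mathbb Z/4\times\mathbb Z/2$, which is again a difficult computation, and then pass through an orbifold and a Morita equivalence.

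The purpose of this paper is to prove both theorems of \cite{AH} without such calculations.

\begin{thm}[index $(5+\sqrt{13})/2$]\label{T13}
The hyperfinite II$_1$ factor has a subfactor of index $(5+\sqrt{13})/2$ whose principal graph and dual principal graph are the trees $\Gamma$ and $\Gamma'$ of Figure~\ref{F13}.
\end{thm}

\begin{thm}[index $(5+\sqrt{17})/2$]\label{T17}
The hyperfinite II$_1$ factor has a subfactor of index $(5+\sqrt{17})/2$ whose principal graph and dual principal graph are the trees $\Gamma$ and $\Gamma'$ of Figure~\ref{F17}.
\end{thm}

\begin{figure}[ht]
\[\arraycolsep=2pt
\Gamma:\ \begin{array}{ccccccccccccc}
*_0&-&a_0&-&b_0&-&c&-&b_1&-&a_1&-&*_1\\
&&&&&&|\\
&&&&&&b_2&-&a_2&-&*_2
\end{array}
\qquad
\Gamma':\ \begin{array}{ccccccccccc}
1&-&A_0&-&2&-&C&-&4&-&A_1\\
&&&&&&|&&|\\
&&&&&&3&&A_2
\end{array}
\]
\caption{The base points are $*=*_0$ and $1$. The automorphism $\sigma$ of $\Gamma$ raises subscripts by one modulo $3$.}
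\label{F13}
\end{figure}

\begin{figure}[ht]
\[\arraycolsep=2pt
\Gamma:\ \begin{array}{ccccccccccccccccccccc}
*&-&a&-&b&-&c&-&d&-&e&-&\td d&-&\td c&-&\td b&-&\td a&-&\td *\\
&&&&&&&&&&|\\
&&&&&&&&&&f\\
&&&&&&&&&&|\\
&&&&&&&&h&-&g&-&\td h
\end{array}
\]
\[\arraycolsep=2pt
\Gamma':\ \begin{array}{ccccccccccccccccccc}
1&-&A&-&2&-&C&-&3&-&E&-&5&-&G&-&6&-&\td A\\
&&&&&&&&&&|&&|\\
&&&&&&&&&&4&&\td C
\end{array}
\]
\caption{The base points are $*$ and $1$. The automorphism $\sigma$ of $\Gamma$ exchanges $x$ with $\td x$ and fixes $e,f,g$.}
\label{F17}
\end{figure}

We keep the strategy of \cite{AH}. One works with all connections between the given graphs, including the graph automorphism $\sigma$, and reduces the theorem to a single isomorphism. Let $\kappa$ be the basic connection and write $\kappa\kb=\one+\rho$. For Theorem~\ref{T13} the isomorphism is $\sigma\rho\sigma\cong\rho$, as in \cite{AH}. We prove it without computing $\rho$, from a property of $3\times3$ arrays of vectors in $\mathbb R^3$.

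For Theorem~\ref{T17} we replace the relation $\sigma\rho\sigma\kappa\cong\rho\sigma\kappa$ of \cite{AH} by the smaller relation $\sigma\kappa\nu\cong\kappa\nu$. Here $\nu$ is a multiplicity-free connection into a third tree with ten vertices. This relation is suggested by the quadrilaterals of Grossman and Izumi \cite{GI}. Asaeda and Grossman \cite{AG}, following a conjecture of Izumi, used the data of \cite{AH} to show that $\one+\kb\sigma\kappa$ is a Q-system; see also \cite{GS}. We reverse their order of deduction. We construct $\nu$ first, prove the relation by showing that a sum of two squares vanishes and comparing two signs, and obtain the subfactor from it.

The other tools are not new. Lemmas~\ref{K13} and~\ref{K17} are variants of the key lemmas of \cite{AH}. Connections are due to Ocneanu \cite{O}, and Lemma~\ref{branch}(a) is a form of his triple point computation. Our treatment of connections follows the description of Temperley--Lieb module categories by graphs \cite{EO,DY}; compare \cite{DGGJ}. All of these lemmas are proved below. We quote only the elementary theory of rigid C$^*$-2-categories \cite{LR} and the general realization theorem, Theorem~\ref{real}.

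Section 2 contains the key lemmas, and Section 3 the tools for constructing and comparing connections. Theorems~\ref{T13} and~\ref{T17} are proved in Sections 4 and 5.

\section{Key lemmas}

In Section 3 we construct a rigid C$^*$-2-category with simple units whose objects are finite trees. Its $1$-morphisms are called connections. We write $\ph\psi$ for ``first $\ph$, then $\psi$'' and $+$ for direct sums. We put $\ip\ph\psi=\dim\operatorname{Hom}(\ph,\psi)$, and write $\psi\prec\ph$ if $\psi$ is a summand of $\ph$. In this section equality of connections means isomorphism. We need Frobenius reciprocity and the following three properties.

\begin{itemize}
\item[(M1)] A connection $\ph:\Lambda\to\Gamma$ has a \emph{matrix}, which sends each vertex $x$ of $\Lambda$ to a sum $\ph(x)$ of vertices of $\Gamma$. The matrix is additive in $\ph$ and commutes with the adjacency operators $\Delta$. We have $(\ph\psi)(x)=\psi(\ph(x))$, and the conjugate $\bar\ph$ has the transposed matrix.
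\item[(M2)] For each vertex $x$ there is a faithful $*$-functor, \emph{evaluation at $x$}, taking $\ph$ to a Hilbert space graded by the vertices of $\Gamma$, with dimension vector $\ph(x)$.
\item[(M3)] Automorphisms of a tree give invertible connections with the corresponding permutation matrices, compatibly with composition.
\end{itemize}
By (M2), $\ph$ is irreducible if some $\ph(x)$ is a single vertex. Also, if $\psi\prec\ph$ and $\psi(x)=\ph(x)$ for one vertex $x$, then $\psi=\ph$.

\begin{thm}[Ocneanu, Popa; see \cite{O,P1,P2} and {\cite[Chapters 10--11]{EK}}]\label{real}
Let $\kappa$ be an irreducible $1$-morphism in a rigid C$^*$-2-category with simple units. Suppose that the alternating products of $\kappa$ and $\kb$ have only finitely many irreducible summands up to isomorphism. Then the endomorphism algebras of these products form the standard invariant of a subfactor of the hyperfinite II$_1$ factor.

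Its principal graph describes right multiplication by $\kappa$ and $\kb$ on the irreducible summands of $\one,\kappa,\kappa\kb,\dots$. Its dual principal graph describes left multiplication by $\kb$ on the irreducible summands of $\kappa,\kappa\kb\kappa,\dots$. Its index is the square of the norm of either graph.
\end{thm}

Let $*$ and $1$ be leaves of trees $\Gamma$ and $\Gamma'$. Let $\kappa:\Gamma\to\Gamma'$ satisfy $\kappa(*)=\Delta1$ and $\kb(1)=\Delta*$. The matrix of $\kappa$ defines a bipartite graph $\Gamma_\kappa$ on the vertices of $\Gamma$ at even distance from $*$ and the vertices of $\Gamma'$ at odd distance from $1$. We call $\ph(*)$ the \emph{value} of a connection $\ph$ starting at $\Gamma$. We define $\rho$ by $\kappa\kb=\one+\rho$, so that $\bar\rho=\rho$.

\begin{lm}\label{graphs}
Suppose that $\Gamma_\kappa$ is connected, and that for each of its vertices $y$ there is a connection $\ph_y$ with value $y$, where $\ph_*=\one$. Suppose that every product $\ph_y\kappa$ (for $y\in\Gamma$) and $\ph_y\kb$ (for $y\in\Gamma'$) is a sum of members of this family. Then the hyperfinite II$_1$ factor has a subfactor with principal graph $\Gamma_\kappa$, dual principal graph $\Gamma'$ and index $\|\Gamma'\|^2$.
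\end{lm}

\begin{proof}
The $\ph_y$ are irreducible and mutually inequivalent. Taking values shows that their fusion graph is $\Gamma_\kappa$. Hence they are exactly the irreducible summands of $\one,\kappa,\kappa\kb,\dots$, and Theorem~\ref{real} applies.

Let $Y,Z$ be odd vertices of $\Gamma'$. Then $(\kb\ph_Y)(1)=\ph_Y(\Delta*)=\Delta Y$. Moreover $\kappa\kb\ph_Y$ is a sum of members of the family, and its value is $\ph_Y(\Delta^2*)=\Delta^2Y$. So
\[
\ip{\kb\ph_Y}{\kb\ph_Z}=\ip{\kappa\kb\ph_Y}{\ph_Z}
\]
is the number of common neighbours of $Y$ and $Z$. Evaluation at $1$ is therefore bijective on the intertwiner spaces between the $\kb\ph_Y$. Consequently $\kb\ph_Y=\sum_{y\sim Y}\psi_y$, with inequivalent irreducibles $\psi_y$ that do not depend on $Y$. This says that the dual principal graph is $\Gamma'$.
\end{proof}

\subsection{Key lemma for index $(5+\sqrt{13})/2$}

Take the trees of Figure~\ref{F13}, and consider the following matrix for $\kb$:
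\begin{equation}\label{k13}
\begin{gathered}
1\mapsto a_0,\qquad 2\mapsto a_0+c,\qquad 3\mapsto c,\qquad 4\mapsto c+a_1+a_2,\\
A_i\mapsto b_i+*_{-i},\qquad C\mapsto b_0+b_1+b_2 .
\end{gathered}
\end{equation}
The second line shows that $\Gamma_\kappa$ is isomorphic to $\Gamma$.

\begin{lm}\label{K13}
If $\kb$ has the matrix \eqref{k13} and $\sigma\rho\sigma=\rho$, then Theorem~\ref{T13} holds.
\end{lm}

\begin{proof}
The values of $\sigma^i$, $\sigma^i\kappa$, $\sigma^i\rho$ are $*_i$, $A_{-i}$, $b_{-i}$. By Frobenius reciprocity $\rho\kappa=\kappa+\gamma$, where $\gamma$ has value $C$, and $\rho\prec\gamma\kb$. Multiplying by $\kb$ gives $\rho^2=\one+\gamma\kb$.

The hypothesis says $\sigma\rho=\rho\sigma^{-1}$. Hence $\sigma\rho^2\sigma^{-1}=\rho^2$ and $\sigma\rho\sigma^{-1}=\sigma^2\rho$. Thus $\gamma\kb$ is invariant under conjugation by $\sigma$ and contains every $\sigma^i\rho$. Comparing values, and then using reciprocity and comparing values again, we get
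\[
\gamma\kb=\rho+\sigma\rho+\sigma^2\rho,\qquad \sigma^i\rho\kappa=\sigma^i\kappa+\gamma .
\]
Since also $\sigma^i\kappa\kb=\sigma^i+\sigma^i\rho$, Lemma~\ref{graphs} applies to the family $\sigma^i,\sigma^i\kappa,\sigma^i\rho,\gamma$. The number $\|\Gamma'\|^2$ is computed in Section 4.
\end{proof}

\subsection{Key lemma for index $(5+\sqrt{17})/2$}

Take the trees of Figure~\ref{F17}, together with the tree
\[\arraycolsep=2pt
\Gamma'':\ \begin{array}{ccccccccccccc}
p&-&q&-&r&-&s&-&r'&-&q'&-&p'\\
&&&&&&|\\
&&&&w_1&-&u&-&w_2
\end{array}
\]
Consider the following matrices for $\kb:\Gamma'\to\Gamma$ and $\nu:\Gamma'\to\Gamma''$:
\begin{equation}\label{k17}
\begin{array}{c|c|c}
x&\kb(x)&\nu(x)\\ \hline
1&a&p\\
2&a+c&r\\
3&c+e&r'+u\\
4&e&p'+u\\
5&\td c+e+g&r+r'+u\\
6&\td a+g&p+r
\end{array}
\qquad
\begin{array}{c|c|c}
x&\kb(x)&\nu(x)\\ \hline
A&*+b&q\\
C&b+d&s\\
E&d+\td d+f&q'+s+w_1+w_2\\
\td C&\td d+\td h&s\\
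G&\td b+f+h&q+s\\
\td A&\td *+\td h&q
\end{array}
\end{equation}
Again $\Gamma_\kappa$ is isomorphic to $\Gamma$: capitalize the odd vertices and exchange the labels $\td b$ and $\td h$.

\begin{lm}\label{K17}
If $\kb$ and $\nu$ have the matrices \eqref{k17} and $\sigma\kappa\nu=\kappa\nu$, then Theorem~\ref{T17} holds.
\end{lm}

\begin{proof}
The connections $\one,\sigma,\rho,\sigma\rho,\rho\sigma,\sigma\rho\sigma$ have the values $*,\td*,b,\td h,\td b,h$, and $\rho\sigma\rho$ has the value $f+h$. We have $(\kb\sigma\kappa)(1)=6$ and $(\nu\bar\nu)(1)=1+6$. Since $\ip{\kb\sigma\kappa}{\nu\bar\nu}=\ip{\sigma\kappa\nu}{\kappa\nu}\ne0$, it follows that $\nu\bar\nu=\one+\kb\sigma\kappa$. Hence
\[
\kappa\nu\bar\nu\kb=\one+\sigma+\rho+\sigma\rho+\rho\sigma+\rho\sigma\rho .
\]
The left side is invariant under left multiplication by $\sigma$, so it contains $\sigma\rho\sigma$. Therefore
\begin{equation}\label{eta}
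\rho\sigma\rho=\sigma\rho\sigma+\eta,\qquad \eta(*)=f,\qquad \sigma\eta=\eta .
\end{equation}
By the first formula $\eta$ is self-conjugate, so $\eta\sigma=\eta$ as well.

Frobenius reciprocity lets us define $\gamma,\pi,\varepsilon$ successively by
\[
\rho\kappa=\kappa+\gamma,\qquad \gamma\kb=\rho+\pi,\qquad \pi\kappa=\gamma+\varepsilon .
\]
Their values are $C,d,E$, and the values of $\sigma\kappa,\sigma\gamma,\sigma\pi,\sigma\varepsilon$ are $\td A,\td C,\td d,E$. Note that $\rho^2=\one+\rho+\pi$. The connection $\lambda=\rho\sigma\kappa$ has value $G$, and $\lambda\kb=\rho\sigma+\sigma\rho\sigma+\eta$ by \eqref{eta}. Reciprocity and comparison of values give
\[
\sigma\rho\sigma\kappa=\lambda,\qquad \eta\kappa=\lambda+\varepsilon',\qquad\varepsilon'(*)=E .
\]

We claim that $\varepsilon'=\varepsilon$. First,
\[
2=\ip{\rho\sigma\rho}{\rho\sigma\rho}=\ip{\sigma\rho^2\sigma}{\rho^2}
=\ip{\one+\sigma\rho\sigma+\sigma\pi\sigma}{\one+\rho+\pi}.
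\]
As $\sigma\rho\sigma$ is neither $\rho$ nor $\pi$, this forces $\sigma\pi\sigma=\pi$. Next, expanding $\rho^2\sigma\rho=\rho(\sigma\rho\sigma+\eta)$ by \eqref{eta} gives
\[
\sigma\rho+\sigma\rho\sigma+\eta+\pi\sigma\rho=\sigma\rho+\eta+\rho\eta ,
\]
so $\rho\eta=\sigma\rho\sigma+\sigma\pi\rho$. Consequently
\[
\ip{\pi\kappa}{\eta\kappa}=\ip{\pi\rho}{\eta}=\ip{\sigma\pi\rho}{\eta}
=\ip{\rho\eta}{\eta}=\ip{\eta\rho}{\eta}=\ip{\eta\kappa}{\eta\kappa}-1=1 .
\]
The common summand of $\pi\kappa$ and $\eta\kappa$ must have value $E$, which proves the claim.

Now $\sigma\eta=\eta$ implies $\sigma\varepsilon=\varepsilon$. Thus $\varepsilon\kb$ contains $\pi$, $\sigma\pi$ and $\eta$, and by comparing values it is their sum. So Lemma~\ref{graphs} applies to the fifteen connections
\[
\one,\ \kappa,\ \rho,\ \gamma,\ \pi,\quad
\sigma,\ \sigma\kappa,\ \sigma\rho,\ \sigma\gamma,\ \sigma\pi,\quad
\varepsilon,\ \eta,\ \lambda,\ \rho\sigma,\ \sigma\rho\sigma .
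\]
The number $\|\Gamma'\|^2$ is computed in Section 5.
\end{proof}

\section{Connections on trees}

Fix $\beta>0$. We consider finite trees of norm $\beta$, each with a chosen positive eigenvector $\mu$ of $\Delta$. The numbers $\mu_x$ are called weights.

\begin{defi}
A \emph{connection} $\ph:\Lambda\to\Gamma$ consists of finite dimensional Hilbert spaces $\ph_{xy}$ ($x\in\Lambda$, $y\in\Gamma$) and linear maps, called \emph{cells},
\[
W(xy|x'y'):\ph_{x'y'}\to\ph_{xy}\qquad(x\sim x',\ y\sim y').
\]
We require that $W(x'y'|xy)=W(xy|x'y')^*$, and that for every $(x,y)$ the \emph{face}
\[
(\mu_x\mu_y)^{-1/2}\bigl(W(xy'|x'y)\bigr)_{y',x'}:\
\bigoplus_{x'\sim x}\ph_{x'y}\longrightarrow\bigoplus_{y'\sim y}\ph_{xy'}
\]
is unitary. An \emph{intertwiner} is a family of linear maps $\ph_{xy}\to\psi_{xy}$ commuting with the cells.
\end{defi}

The graded space $\ph_x=\bigoplus_y\ph_{xy}$ is the \emph{row} at $x$, and $\ph(x)$ is its dimension vector. For a graded space $H$ put $(\Delta H)_y=\bigoplus_{y'\sim y}H_{y'}$, and define $\Delta T$ likewise for a graded map $T$. We use the faces to identify
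\begin{equation}\label{rows}
\Delta\ph_x=\bigoplus_{x'\sim x}\ph_{x'} .
\end{equation}
The components of the inclusion $\ph_{x'}\subset\Delta\ph_x$ are then positive multiples of cells. An intertwiner that vanishes on one row vanishes on the neighbouring rows, hence everywhere. This gives (M2).

Adjoints of intertwiners are intertwiners, and we can form direct sums and ranges of projections. The product is $(\ph\psi)_{xz}=\bigoplus_y\ph_{xy}\otimes\psi_{yz}$. Its cell from $\ph_{x'y'}\otimes\psi_{y'z'}$ to $\ph_{xy}\otimes\psi_{yz}$ is $(\mu_y\mu_{y'})^{-1/2}W^\ph\otimes W^\psi$ if $y\sim y'$, and zero otherwise. Each face of $\ph\psi$ is a sum of amplified faces of $\ph$ followed by a sum of amplified faces of $\psi$, so it is unitary. An automorphism $\sigma$ gives the connection with $\sigma_{x,\sigma(x)}=\mathbb C$, all other spaces zero, and cells $(\mu_x\mu_{x'})^{1/2}$. The identity automorphism gives the unit $\one$, which is simple by (M2).

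The conjugate has $\bar\ph_{yx}=\overline{\ph_{xy}}$ and the conjugate cells. Put
\[
R_x=\bigoplus_y(\mu_y/\mu_x)^{1/2}\,\mathrm{id}_{\ph_{xy}}\ \in\ \bigoplus_y\ph_{xy}\otimes\overline{\ph_{xy}}=(\ph\bar\ph)_{xx}.
\]
For $x',x''\sim x$, the cell into $(\ph\bar\ph)_{x'x''}$ sends $R_x$ to the vector with components
\[
(\mu_x\mu_{y'})^{-1/2}\sum_{y\sim y'}W(x'y'|xy)W(xy|x''y')=\delta_{x'x''}(\mu_x\mu_{y'})^{1/2}\,\mathrm{id},
\]
that is, to $\delta_{x'x''}(\mu_x\mu_{x'})^{1/2}R_{x'}$. So $R$ is an intertwiner $\one\to\ph\bar\ph$. Together with the analogous map $\one\to\bar\ph\ph$ it solves the conjugate equations, because the two scalar factors cancel. We thus have a rigid C$^*$-2-category satisfying (M1)--(M3).

For a graded operator $P$ on $\Delta H$, define an operator $\cE(P)$ on $H$ by
\[
\cE(P)_{y'}=\sum_{y\sim y'}\frac{\mu_y}{\mu_{y'}}\,(P_y)_{y'y'} ,
\]
where $(P_y)_{y'y'}$ is the compression of $P_y$ to the summand $H_{y'}$. The map $\cE$ is positive and faithful, and $\cE(1)=\beta$. When $\Lambda$ is rooted at a leaf, we speak of the parent $x^-$ and the children of a vertex $x$.

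\begin{lm}\label{build}
\textup{(a)} In any connection, the projection $P$ of $\Delta\ph_x$ onto $\ph_{x'}$ satisfies
\begin{equation}\label{tr}
\cE(P)=\mu_{x'}/\mu_x .
\end{equation}
\textup{(b)} Conversely, root $\Lambda$ at a leaf and choose any graded space as its row. Moving away from the root, decompose $\Delta\ph_x\ominus\ph_{x^-}$ into rows for the children $x'$ of $x$, subject to \eqref{tr}. This produces a connection. If $x$ has at most one child, there is nothing to choose or to check. If it has two, it suffices to check \eqref{tr} for one of them.
\end{lm}

\begin{proof}
An inclusion $\ph_{x'}\subset\Delta\ph_x$, with components $J_{y'y}:\ph_{x'y}\to\ph_{xy'}$, determines the cells $(\mu_x\mu_y)^{1/2}J_{y'y}$. Their adjoints, normalized as in the faces $(x',y')$, form a map $K:\ph_x\to\Delta\ph_{x'}$. We have
\[
(K^*K)_{y'}=\sum_{y\sim y'}\frac{\mu_x\mu_y}{\mu_{x'}\mu_{y'}}J_{y'y}J_{y'y}^*=\frac{\mu_x}{\mu_{x'}}\,\cE(P)_{y'} .
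\]
So $K$ is an isometry exactly when \eqref{tr} holds. This proves (a).

In (b), $K$ provides the inclusion $\ph_x\subset\Delta\ph_{x'}$ needed for the next step. The same formula with $x$ and $x'$ exchanged gives $\cE(KK^*)=\mu_x/\mu_{x'}$. Hence $\cE(1-KK^*)=\beta-\mu_x/\mu_{x'}$, which is the sum of $\mu_{x''}/\mu_{x'}$ over the children $x''$ of $x'$. So \eqref{tr} is automatic for the last child. If $x'$ has no child, faithfulness gives $KK^*=1$. Thus all faces are unitary.
\end{proof}

\begin{lm}\label{extend}
Let $\ph,\psi:\Lambda\to\Gamma$ be connections, and root $\Lambda$ at a leaf. Let $T$ be a graded unitary between their rows at the root. Extend $T$ away from the root by $T_{x'}=\Delta T_x|_{\ph_{x'}}$. This gives an isomorphism $\ph\cong\psi$, provided that at each vertex $x$ with several children, $\Delta T_x$ carries $\ph_{x'}$ onto $\psi_{x'}$ for all but one child $x'$.
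\end{lm}

\begin{proof}
Suppose $\Delta T_x$ carries $\ph_{x'}$ onto $\psi_{x'}$. Then the unitaries $T_x,T_{x'}$ commute with the cells from row $x'$ to row $x$, and hence with their adjoints. So $\Delta T_{x'}$ restricts to $T_x$ on $\ph_x$, and it matches the orthogonal complements of $\ph_x$ and $\psi_x$. The lemma follows by induction.
\end{proof}

Each connection that we construct has two branchings, one of each of the following kinds.

\begin{lm}\label{branch}
In Lemma~\ref{build}(b), let $x'$ be one of two children of $x$.

\textup{(a)} Suppose that $x^-$ is the root and that $\ph(x^-)=z$ is a vertex with exactly three neighbours $y_1,y_2,y_3$. Suppose that $y_1$ lies on an unbranched arm ending in a leaf of weight $1$, and let $y_0\neq z$ be its other neighbour. Put $m_k=\mu_{y_k}$. If
\[
\mu_{x'}/\mu_x=m_1/\mu_z\qquad\text{and}\qquad 1+\omega_2m_2+\omega_3m_3=0\quad\text{with }|\omega_2|=|\omega_3|=1,
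\]
then we can take $\ph(x')=y_0+z$. The cells can be taken real if $\omega_2,\omega_3$ are real.

\textup{(b)} Suppose that $x'$ is a leaf and that $\ph(x^-)$ and $\ph(x)=\Delta(y+\ell)$ are multiplicity-free. Here $y$ occurs in $\ph(x^-)$, and $\ell$ is a leaf of $\Gamma$ that does not. Let $\bv n$ be a unit vector spanning $\ph_{x^-y}\subset(\Delta\ph_x)_y$. If $y$ is the only neighbour of $y'$ occurring in $\ph(x^-)$, then
\[
|\bv n_{y'}|^2=\frac{\mu_{x^-}\mu_{y'}}{\mu_x\mu_y}.
\]
If there is a vector $\bv v\perp\bv n$ with $|\bv v_{y'}|^2=\mu_{y'}/(\beta\mu_y)$ for all $y'\sim y$, then we can take $\ph(x')=y+\ell$.
\end{lm}

\begin{proof}
(a) Along an unbranched arm, the square of a weight minus the product of the two neighbouring weights is constant. Hence $m_1^2=1+m_0\mu_z$. The line $\ph_{x^-z}$ in $(\Delta\ph_x)_z=\mathbb C^3$ is spanned by $(\sqrt{m_1},\sqrt{m_2},\sqrt{m_3})$, and it is orthogonal to
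\[
\bv v=\mu_z^{-1}\bigl(1,\ \omega_2\sqrt{m_1m_2},\ \omega_3\sqrt{m_1m_3}\bigr).
\]
This is a unit vector, since $1+m_1(\beta\mu_z-m_1)=\mu_z(\beta m_1-m_0)=\mu_z^2$. Let $\ph_{x'}$ be the sum of $\mathbb C\bv v$ and the line $(\Delta\ph_x)_{y_0}$. At $y_1$ we get $\cE(P)=(\mu_z^{-1}+m_0)/m_1=m_1/\mu_z$. At $y_2$ and $y_3$ we get $\cE(P)=\mu_z|\bv v_k|^2/m_k=m_1/\mu_z$.

(b) The face $(x^-,y')$ has size one, so its cell has squared modulus $\mu_{x^-}\mu_{y'}$. Placing this cell in the face $(x,y)$ gives the formula for $\bv n_{y'}$. The vector $\bv v$ has norm one. The sum of $\mathbb C\bv v$ and the line $(\Delta\ph_x)_\ell$ has $\cE(P)=1/\beta=\mu_{x'}/\mu_x$ at every vertex of $\ph(x)$.
\end{proof}

\section{The main theorem for index $(5+\sqrt{13})/2$}

Put $t=\beta^2=(5+\sqrt{13})/2$, so that $t^2=5t-3$. The following weights show that both trees in Figure~\ref{F13} have norm $\beta$:
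\[
\begin{array}{c|cccccc}
x&*_i,\,1&a_i,\,A_i&b_i,\,2&c,\,C&3&4\\ \hline
\mu_x&1&\beta&t-1&\beta(t-2)&t-2&t
\end{array}
\]
By Lemma~\ref{K13}, Theorem~\ref{T13} is a consequence of the next proposition.

\begin{prop}
There is a connection $\kb$ with the matrix \eqref{k13}, and $\sigma\rho\sigma\cong\rho$.
\end{prop}

\begin{proof}
\emph{Step 1: existence.} Root $\Gamma'$ at $3$ and start with $\kb(3)=c$. At the vertex $C$ apply Lemma~\ref{branch}(a) with $x'=2$ and $y_1=b_0$. The phases exist because there is a triangle with sides $1,t-1,t-1$. This gives $\kb(2)=a_0+c$ and $\kb(4)=c+a_1+a_2$.

At the vertex $4$ apply Lemma~\ref{branch}(b) with $x'=A_1$, $y=b_1$, $\ell=*_2$. The squared coordinates of $\bv n$ at $(a_1,c)$ are $(t-2,1)/(t-1)$. Those of a unit vector orthogonal to $\bv n$ are therefore $(1,t-2)/(t-1)$, as required. The other rows of \eqref{k13} follow from \eqref{rows}.

\emph{Step 2: nine vectors.} From $\rho(*_i)=b_{-i}$ and \eqref{rows} we get
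\[
\rho(a_i)=a_{-i}+c,\qquad \rho(b_i)=*_{-i}+b_0+b_1+b_2,\qquad \rho(c)=a_0+a_1+a_2+2c .
\]
Choose a unit vector in the line $\rho_{b_ib_j}\subset(\Delta\rho_c)_{b_j}=\rho_{cc}\oplus\rho_{ca_j}$. Let $\bv g_{ij}$ be its component in $\rho_{cc}=\mathbb C^2$. The faces $(c,b_j)$ and $(b_i,c)$ have the same normalization, and their unitarity gives
\begin{equation}\label{frame}
\sum_i\bv g_{ij}\bv g_{ij}^*=1=\sum_j\bv g_{ij}\bv g_{ij}^* .
\end{equation}
In the face $(b_i,c)$, the cell between $\rho_{a_ic}$ and $\rho_{b_ib_j}$ appears as an entry of squared modulus $1-\|\bv g_{ij}\|^2$. These three numbers have sum $1$. If $i+j\ne0$, this cell alone forms the face $(a_i,b_j)$, so the number is $\mu_{a_i}/\mu_c=1/(t-2)$. Hence
\begin{equation}\label{norms}
\|\bv g_{ij}\|^2=\frac{t-3}{t-2}\quad(i+j\neq0),\qquad \|\bv g_{ij}\|^2=\frac2{t-2}\quad(i+j=0).
\end{equation}
We use only that these numbers depend on $i+j$ alone and lie strictly between $0$ and $1$.

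\emph{Step 3: a rotation.} Let $\bv h_{ij}$ be the traceless part of $\bv g_{ij}\bv g_{ij}^*$. It is a vector in the Euclidean space $\mathbb R^3$ of traceless Hermitian $2\times2$ matrices. By \eqref{frame}, all row and column sums of the array $(\bv h_{ij})$ vanish. With $\omega=e^{2\pi\sqrt{-1}/3}$, its Fourier expansion therefore has the form
\[
\bv h_{ij}=\operatorname{Re}\bigl(\omega^{i+j}\bv p+\omega^{i-j}\bv q\bigr),\qquad \bv p,\bv q\in\mathbb C^3 .
\]
Using the complex bilinear dot product, we get
\[
\|\bv h_{ij}\|^2=\mathrm{const}+\operatorname{Re}\Bigl(\tfrac12\omega^{2i+2j}\,\bv p\cdot\bv p+\tfrac12\omega^{2i-2j}\,\bv q\cdot\bv q+\omega^{2i}\,\bv p\cdot\bv q+\omega^{2j}\,\bv p\cdot\bar{\bv q}\Bigr).
\]
These four characters of $(\mathbb Z/3)^2$ and their conjugates are distinct. By \eqref{norms} the left side depends only on $i+j$, so
\[
\bv q\cdot\bv q=\bv p\cdot\bv q=\bv p\cdot\bar{\bv q}=0 .
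\]
Thus $\operatorname{Re}\bv q$ and $\operatorname{Im}\bv q$ are orthogonal, have equal length, and are orthogonal to $\operatorname{Re}\bv p$ and $\operatorname{Im}\bv p$. So some rotation of $\mathbb R^3$ fixes $\bv p$ and sends $\bv q$ to $\omega^2\bv q$. It maps $\bv h_{ij}$ to $\bv h_{i+1,j-1}$. Since $SO(3)=PU(2)$, there is a unitary $U$ of $\rho_{cc}$ with
\[
U\bv g_{ij}\in\mathbb C\,\bv g_{i+1,j-1}\qquad\text{for all } i,j .
\]

\emph{Step 4: the isomorphism.} The connection $\rho'=\sigma\rho\sigma$ has $\rho'_{xy}=\rho_{\sigma(x),\sigma^{-1}(y)}$. So it has the same matrix as $\rho$, and its nine vectors are $\bv g'_{ij}=\bv g_{i+1,j-1}$. Root $\Gamma$ at $*_0$. Extend a unitary $T:\rho_{*_0}\to\rho'_{*_0}$ to the rows $a_0,b_0,c$ as in Lemma~\ref{extend}. Then $T_{cc}\bv g_{0j}\in\mathbb C\bv g'_{0j}$, so the three vectors $\bv g_{0j}$ are eigenvectors of $U^*T_{cc}$. No two of them are parallel, since otherwise \eqref{frame} would force the third to have norm at least $1$. Hence $T_{cc}$ is a multiple of $U$, and $T_{cc}\bv g_{1j}\in\mathbb C\bv g'_{1j}$.

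Since $\|\bv g_{0j}\|<1$, the orthogonal complement of $\rho_{b_0b_j}$ in $\rho_{cc}\oplus\rho_{ca_j}$ projects injectively to $\rho_{cc}$. So $\rho_{b_1b_j}$ is the unique line in this complement that projects onto $\mathbb C\bv g_{1j}$. The same holds for $\rho'$. Thus $\Delta T_c$ carries $\rho_{b_1b_j}$ onto $\rho'_{b_1b_j}$. The remaining part of the row $\rho_{b_1}$ is the whole line $(\Delta\rho_c)_{*_2}$, and likewise for $\rho'$. Lemma~\ref{extend} now gives $\rho\cong\rho'$.
\end{proof}

\section{The main theorem for index $(5+\sqrt{17})/2$}

Put $t=\beta^2=(5+\sqrt{17})/2$, so that $t^2=5t-2$. The trees $\Gamma,\Gamma',\Gamma''$ have norm $\beta$, with the following weights. Tildes, primes and capitalization do not change the weight.
\[
\begin{array}{c|cccccc}
x&*,\,1,\,p&b,\,h,\,2,\,r&d,\,3&f&4&6,\,u\\ \hline
\mu_x&1&t-1&2t-1&2t&t+1&t
\end{array}
\]
\[
\begin{array}{c|ccccc}
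x&5&a,\,q,\,w_i&c,\,s&e&g\\ \hline
\mu_x&t(t-2)&\beta&\beta(t-2)&\beta(t+1)&\beta(t-1)
\end{array}
\]
By Lemma~\ref{K17}, Theorem~\ref{T17} is a consequence of the next proposition.

\begin{prop}
There are connections $\kb$ and $\nu$ with the matrices \eqref{k17} such that $\sigma\kappa\nu\cong\kappa\nu$.
\end{prop}

\begin{proof}
\emph{Step 1: existence.} For $\kb$, root $\Gamma'$ at $4$ and start with $\kb(4)=e$. At $E$ apply Lemma~\ref{branch}(a) with $x'=3$ and $y_1=d$, using $1+\mu_{\td d}-\mu_f=0$. At $5$ apply Lemma~\ref{branch}(b) with $x'=\td C$, $y=\td d$, $\ell=\td h$. The squared coordinates of $\bv n$ at $(\td c,e)$ are $(t+1,t-2)/(2t-1)$. A unit vector orthogonal to $\bv n$ has them in the opposite order, as required. The other rows follow from \eqref{rows}. All cells of $\kb$ can be taken real.

For $\nu$, root $\Gamma'$ at $\td C$ and start with $\nu(\td C)=s$. At $5$ apply Lemma~\ref{branch}(a) with $x'=G$ and $y_1=r$, using $\mu_G/\mu_5=\mu_r/\mu_s$ and $1+\mu_{r'}-\mu_u=0$. At $E$ apply Lemma~\ref{branch}(b) with $x'=4$, $y=u$, $\ell=p'$. At $(w_1,w_2,s)$, the squared coordinates of $\bv n$, and those required of $\bv v$, are
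\[
\frac{(t-2,\ t-2,\ 5-t)}{t+1}\qquad\text{and}\qquad\frac{(1,\ 1,\ t-2)}{t}.
\]
Phases making $\bv v\perp\bv n$ exist because there is a triangle with sides $1,1,\sqrt{5-t}$. The other rows follow from \eqref{rows}.

In this construction the only vectors that cannot be taken real are the two spanning $\nu_{4u}$ and $\nu_{3u}$. Scale them so that their $s$-coordinates are real. Their other coordinates do not enter the later rows, because $\nu(C)=s$. Hence all cells of $\nu$ not involving $w_1,w_2$ are real.

\emph{Step 2: the candidate symmetry.} Put $\theta=\bar\nu\kb:\Gamma''\to\Gamma$. By conjugation it suffices to prove $\theta\cong\theta\sigma$. That is, we need unitaries $S:\theta_{xy}\to\theta_{x,\sigma(y)}$ commuting with the cells. From \eqref{k17},
\[
\begin{aligned}
\theta(p')&=e, & \theta(s)&=b+\td b+2d+2\td d+2f+h+\td h,\\
\theta(q')=\theta(w_i)&=d+\td d+f, & \theta(r)&=a+\td a+c+\td c+e+2g,\\
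\theta(r')&=c+\td c+2e+g,\qquad & \theta(u)&=c+\td c+3e+g .
\end{aligned}
\]
Root $\Gamma''$ at $p'$ and take $S=1$ on $\theta_{p'}$. This extends to an involution of the rows $q',r',s$. We also write $S$ for $\Delta S$. By Lemma~\ref{extend} we have to show that $S$ preserves $\theta_r\subset\Delta\theta_s$, and then that it preserves $\theta_{w_1}\subset\Delta\theta_u$. The first statement involves only real cells, so we work over $\mathbb R$ until Step 5.

The plane $V=\theta_{r'e}$ is the orthogonal complement of $(\sqrt{\mu_d},\sqrt{\mu_{\td d}},\sqrt{\mu_f})$ in $(\Delta\theta_{q'})_e=\mathbb R^3$, and $S$ exchanges the first two coordinates. Let $\bv e_d,\bv e_{\td d},\bv e_f$ be the projections to $V$ of the coordinate vectors, and put $\bv o=(1,-1,0)$. Then $\bv e_f,\bv o$ is an orthogonal basis of $V$ with $S\bv e_f=\bv e_f$ and $S\bv o=-\bv o$. The vector $\bv e_d$ is orthogonal to neither of them.

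For $y=d,\td d,f$ let $y^\circ=c,\td c,g$ be the neighbour of $y$ other than $e$. The plane $\theta_{sy}$ is the orthogonal complement of the line $\theta_{q'y}$ in $\theta_{r'y^\circ}\oplus V$. That line is spanned by a vector $(\alpha,\bv e_y)$, where $\alpha\neq0$ because the face $(q',y^\circ)$ has size one. So $\theta_{sy}$ has an orthonormal basis $\xi_y,\zeta_y$ with two properties.
\begin{itemize}
\item The cell $N_y:\theta_{sy}\to V$ sends $\xi_y$ to a nonzero multiple of $\bv e_y$, and sends $\zeta_y$ to a nonzero vector orthogonal to $\bv e_y$.
\item The cell $\theta_{r'y^\circ}\to\theta_{sy}$ has range $\mathbb R\xi_y$.
\end{itemize}
We have $S\xi_f=\xi_f$ and $S\zeta_f=-\zeta_f$. Let
\[
\bv v=(\bv v_d,\bv v_{\td d},\bv v_f)\in\theta_{sd}\oplus\theta_{s\td d}\oplus\theta_{sf}=(\Delta\theta_s)_e
\]
be a unit vector spanning $\theta_{re}$.

\emph{Step 3: the arm through $f$.} We have
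\[
(\Delta\theta_s)_g=\theta_{sf}\oplus\theta_{sh}\oplus\theta_{s\td h}=\theta_{r'g}\oplus\theta_{rg}\oplus\theta_{ug}.
\]
Let $\bv k$ and $\bv l$ be unit vectors spanning $\theta_{r'g}$ and $\theta_{ug}$. Then $S\bv k=\bv k$ and $\bv k_f\in\mathbb R\xi_f$. Condition \eqref{tr} for the rows $r'$ and $u$, at the vertices $h$ and $\td h$, gives
\[
\|\bv k_h\|^2=\|\bv k_{\td h}\|^2=\frac{\mu_{r'}\mu_h}{\mu_s\mu_g}=\frac{t-1}{t(t-2)},\qquad
\|\bv l_h\|^2=\|\bv l_{\td h}\|^2=\frac{\mu_u\mu_h}{\mu_s\mu_g}=\frac1{t-2}.
\]
In particular $\|\bv l_f\|^2=1-2/(t-2)>0$. Condition \eqref{tr} for the row $r$, at the vertex $f$, is the following identity of operators on $\theta_{sf}$:
\begin{equation}\label{main}
1-\bv k_f\bv k_f^*-\bv l_f\bv l_f^*+\frac{\mu_e}{\mu_g}\,\bv v_f\bv v_f^*=\frac{\mu_r\mu_f}{\mu_s\mu_g}=\frac2{t-2}.
\end{equation}
The right side equals $1-\|\bv l_f\|^2$. So the diagonal entry of \eqref{main} at $\zeta_f$ says
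\[
\ip{\bv l_f}{\xi_f}^2+\frac{\mu_e}{\mu_g}\ip{\bv v_f}{\zeta_f}^2=0 .
\]
Hence $\bv l_f\in\mathbb R\zeta_f$ and $\bv v_f\in\mathbb R\xi_f$. The diagonal entry at $\xi_f$ now says
\[
\frac{\mu_e}{\mu_g}\|\bv v_f\|^2=\frac2{t-2}-\frac{2(t-1)}{t(t-2)}>0 ,
\]
so $\bv v_f\ne0$. Since $\bv l\perp\bv k$ and $\bv l_f\perp\bv k_f$, the vector $(\bv l_h,\bv l_{\td h})$ is orthogonal to $(\bv k_h,\bv k_{\td h})$. The latter spans the fixed line of the reflection $S$ of $\theta_{sh}\oplus\theta_{s\td h}$. Therefore $S\bv l=-\bv l$, and $S$ preserves $\theta_{rg}$.

\emph{Step 4: the arms through $d$ and $\td d$.} Let $\bv z$ be a unit vector spanning $\theta_{rc}\subset\theta_{sb}\oplus\theta_{sd}$, and let $\td{\bv z}$ be one spanning $\theta_{r\td c}$. The line $\theta_{ra}$ is all of $(\Delta\theta_s)_a$. So \eqref{tr} for the row $r$, at $b$ and at $d$, reads
\begin{equation}\label{arm}
\mu_a+\mu_c\|\bv z_b\|^2=\frac{\mu_r\mu_b}{\mu_s},\qquad
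\mu_c\,\bv z_d\bv z_d^*+\mu_e\,\bv v_d\bv v_d^*=\frac{\mu_r\mu_d}{\mu_s}.
\end{equation}
Moreover $\bv z$ is orthogonal to the line $\theta_{r'c}$. A vector spanning this line has nonzero $b$-component, since the face $(r',b)$ has size one, and its $d$-component is a nonzero multiple of $\xi_d$.

The first equation in \eqref{arm} determines $\|\bv z_b\|$. Orthogonality then determines $|\ip{\bv z_d}{\xi_d}|$, and $\|\bv z\|=1$ determines $|\ip{\bv z_d}{\zeta_d}|$. Finally the second equation determines $|\ip{\bv v_d}{\xi_d}|$ and $|\ip{\bv v_d}{\zeta_d}|$. The vectors $S\td{\bv z}$ and $\bv v'=S\bv v_{\td d}$ satisfy the same conditions as $\bv z$ and $\bv v_d$. Hence $\bv v_d$ and $\bv v'$ have the same coordinates in the basis $\xi_d,\zeta_d$, up to two signs.

The orthogonality of $\bv v$ to $V\subset(\Delta\theta_s)_e$ means that
\[
N_d\bv v_d+SN_d\bv v'+N_f\bv v_f=0 .
\]
By Step 3 the last term is a nonzero multiple of $\bv e_f$. Pairing with $\bv o$ and with $\bv e_f$ gives
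\[
\ip{N_d(\bv v_d-\bv v')}{\bv o}=0,\qquad \ip{N_d(\bv v_d+\bv v')}{\bv e_f}\ne0 .
\]
Neither $N_d\xi_d$ nor $N_d\zeta_d$ is orthogonal to $\bv o$, because $\bv e_d$ is neither orthogonal nor parallel to $\bv o$. So the first relation says that $\bv v_d$ and $\bv v'$ agree in both coordinates or differ in both. The second relation excludes $\bv v'=-\bv v_d$. Hence $\bv v'=\bv v_d$, and $S\bv v=\bv v$.

Now \eqref{arm} gives $S\td{\bv z}_{\td d}=\pm\bv z_d$, and orthogonality to $\theta_{r'c}$ gives $S\td{\bv z}=\pm\bv z$. At $a$ and $\td a$ there is nothing to check. We have shown that $S$ preserves $\theta_r$, and therefore also $\theta_u$.

\emph{Step 5: the last branching.} We return to complex scalars. The unitary $S$ preserves $Z=\Delta\theta_u\ominus\theta_s=\theta_{w_1}\oplus\theta_{w_2}$, which consists of three planes $Z_d,Z_{\td d},Z_f$.

The trace of $S$ on $\theta_{sf}$ is $0$, hence so is its trace on $(\Delta\theta_s)_e=V\oplus\theta_{re}\oplus\theta_{ue}$. Its traces on $V$ and $\theta_{re}$ are $0$ and $1$, so its trace on $\theta_{ue}$ is $-1$. Its trace on $\theta_{ug}$ is $-1$ by Step 3. From
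\[
(\Delta\theta_u)_f=\theta_{ue}\oplus\theta_{ug}=\theta_{sf}\oplus Z_f
\]
we conclude that $S$ has trace $-2$ on the plane $Z_f$. Thus $S=-1$ on $Z_f$, and $S$ preserves $\theta_{w_1f}$.

Let $B_y:Z_y\to\theta_{ue}$ be the coordinate projection, for $y=d,\td d,f$. For each $i$, unitarity of the face $(w_i,e)$ says that the three lines $B_y\theta_{w_iy}$ are mutually orthogonal and span $\theta_{ue}$. The kernel of $B_f$ is $Z_f\cap\theta_{ug}$. It is zero, because $\bv l_f\neq0$ means that the line $\theta_{ug}$ is not orthogonal to $\theta_{sf}$. So the lines $L_i=B_f\theta_{w_if}$ are distinct, and $SL_1=L_1$.

For $y=d,\td d$ put
\[
K_y=\{\bv x\in Z_y: B_y\bv x\perp L_1\}\supset\theta_{w_1y}.
\]
Then $S$ exchanges $K_d$ and $K_{\td d}$. If these were planes, $L_1$ would be orthogonal to both $B_d\theta_{w_2d}$ and $B_{\td d}\theta_{w_2\td d}$, and so would equal $L_2$. Hence $K_y=\theta_{w_1y}$, and $S$ preserves $\theta_{w_1}$. By Lemma~\ref{extend}, $\theta\cong\theta\sigma$.
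\end{proof}

\end{document}
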